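\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\OCn}{\mathcal{O}_{\CC^n,0}}
\newcommand{\RV}[2]{\operatorname{res}_{V,0}\begin{bmatrix}#1\\ #2\end{bmatrix}}

\begin{document}

\title{A short proof of the residue formula for holomorphic 1-forms on a surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klehn's residue formula for the index of a holomorphic 1-form on a
two-dimensional isolated complete intersection singularity. After perturbing the surface, the form
and a linear projection, the residue becomes a finite sum in which each zero of the form
contributes $1$ and all other terms vanish.
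\end{abstract}

\section{Introduction}

Let $g\colon(\CC^n,0)\to(\CC^n,0)$ be a finite holomorphic map with Jacobian determinant $J_g$.
The Grothendieck residue of a function $h$ with respect to $g$ is the limit of the sums
$\sum h(p)/J_g(p)$ over the regular fibres of $g$, see \cite[Ch.~5]{agv}. For $h=J_g$ every term
is $1$, so the residue of $J_g$ is the multiplicity of $g$. Klehn \cite{k} found an analogue of this
formula for 1-forms on singular surfaces. We show that it can be proved in the same way.

Let $f=(f_1,\dots,f_{n-2})$ define a complete intersection surface $(V,0)\subset(\CC^n,0)$ with
at most an isolated singularity. Let $\omega=\sum\omega_i\,dz_i$ be a holomorphic 1-form whose
restriction to $V\setminus\{0\}$ has no zero. Write $m_i$ for the maximal minor of
\begin{equation}\label{matrix}
\begin{pmatrix}
\partial f_1/\partial z_1&\cdots&\partial f_1/\partial z_n\\
\vdots&&\vdots\\
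\partial f_{n-2}/\partial z_1&\cdots&\partial f_{n-2}/\partial z_n\\
\omega_1&\cdots&\omega_n
\end{pmatrix}
\end{equation}
that omits column $i$, and put
\[
J:=(f_1,\dots,f_{n-2},m_1,\dots,m_n),\qquad \calA:=\OCn/J.
\]
Ebeling and Gusein-Zade \cite{eg1,eg2} defined an index of $\omega$, which counts its zeros on a
Milnor fibre of $V$, and showed that it equals $\dim_\CC\calA$.

Suppose that the origin is the only common zero on $V$ of $g_1,g_2\in\OCn$. The relative residue
of a holomorphic 2-form $\eta$ is
\[
\RV{\eta}{g_1\,g_2}:=\frac1{(2\pi i)^2}\int_\Sigma\frac{\eta}{g_1g_2},
\qquad \Sigma:=V\cap\{|g_1|=\delta_1,\ |g_2|=\delta_2\},
\]
where $\delta_1,\delta_2>0$ are small and $d\arg g_1\wedge d\arg g_2$ orients $\Sigma$. A function
$h$ in the upper row stands for $h\,dz_1\wedge dz_2$. Coordinates are called \emph{good} if
$m_1,m_2$ is a regular sequence in $\calO_{V,0}$, that is, if the origin is their only common zero
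on $V$.

We use the following textbook facts.

\begin{theorem}\label{tools}
(i) {\rm (Trace theorem, \cite[Ch.~5]{agv}.)} Let $\Phi\colon(\CC^N,0)\to(\CC^N,0)$ be finite and
$H\in\calO_{\CC^N,0}$. The function $\tau(w):=\sum_{\Phi(p)=w}H(p)/J_\Phi(p)$, defined outside the
analytic set of critical values, extends holomorphically to a neighbourhood of $0$.

(ii) {\rm (Sard's theorem with parameters, \cite[Ch.~2, \S3]{gp}.)} Let $s_c$ be holomorphic
sections of a vector bundle $E$ over a complex manifold, depending affinely on $c\in\CC^k$. If
$c\mapsto s_c(p)$ maps onto $E_p$ for every $p$, then $s_c$ is transversal to the zero section for
almost all $c$.

(iii) {\rm (\cite[Exercise~10.9, Theorem~18.18, Corollary~18.17]{e}.)} A nonempty germ defined in
$(\CC^N,0)$ by the maximal minors of an $(n-1)\times n$ matrix has codimension at most $2$, and is
Cohen--Macaulay if equality holds. A finite map from a Cohen--Macaulay germ to a smooth germ of the
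same dimension is flat, so its fibres have constant length.
\end{theorem}

Part (i) is the only result of residue theory that we need besides Cauchy's formula. It holds
because the Cauchy--Schwarz inequality and a change of variables give
$\int|\tau|^2\le\deg\Phi\cdot\int|H|^2<\infty$, and square integrable holomorphic functions extend
across proper analytic subsets.

For a square matrix $L$ let $\sigma_2(L)$ be the second elementary symmetric function of its
eigenvalues. As in \cite[Section~3.2]{k}, set
\[
M:=\Bigl((-1)^i\frac{\partial m_i}{\partial z_j}\Bigr),\qquad \sigma:=\sigma_2(M).
\]

\begin{theorem}[Klehn]\label{main}
In any good coordinates the map $h\mapsto\RV{h}{m_1\,m_2}$ vanishes on $J$, so that it is a linear
form on $\calA$, and
\[
\dim_\CC\calA=-\RV{\sigma}{m_1\,m_2}.
\]
\end{theorem}

The minus sign is missing in the arXiv version of \cite{k}. Section~\ref{sign} shows that these
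conventions require it.

The signed minors are the components of a vector field $X$ tangent to the fibres of $f$. The
projection $\ell=(z_1,z_2)$ then enters the residue twice: the numerator contains
$d\ell_1\wedge d\ell_2$, and the denominators are, up to sign, the components of $\ell(X)$. We perturb
$\ell$ in both places at once, together with $V$ and $\omega$. All zeros of $\ell(X)$ become simple, and
at a simple zero the theorem reduces to the product rule for $2\times2$ determinants.

The method of limits of sums comes from \cite{agv}. Ebeling and Gusein-Zade \cite{eg3} used it to
define a linear form on $\calA$, and we borrow their device of deforming the minors along with
$\omega$. The numerical part of Theorem~\ref{main} also follows by applying to $X$ the residue
formula of Lehmann, Soares and Suwa \cite{lss}, which we do not use. Section~\ref{compare} compares
these approaches.

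\section{Traces and relative residues}

We work in a fixed small ball around the origin and write $V_\epsilon$ for the fibre
$f^{-1}(\epsilon)$ in this ball. At a regular point $p$ of $f$, the plane $T_p:=\ker df(p)$ is the
tangent plane of the fibre. Quotients of 2-forms at $p$ are always taken after restriction to $T_p$.
A zero $p$ of a map $g\colon V_\epsilon\to\CC^2$ is \emph{simple} if $dg_1\wedge dg_2\ne0$ on $T_p$.

\begin{lemma}\label{limit}
Let $g=(g_1,g_2)$ vanish on $V$ only at the origin, and let $\eta$ be a holomorphic 2-form. Let
$g_t$ and $\eta_t$, $t\in(\CC^k,0)$, be holomorphic deformations of $g$ and $\eta$. Then
\[
\RV{\eta}{g_1\,g_2}=\lim\sum_{p\in V_\epsilon,\ g_t(p)=0}
\frac{\eta_t}{dg_{t,1}\wedge dg_{t,2}}(p)
\]
along every sequence $(\epsilon,t)\to0$ for which $\epsilon$ is a regular value of $f$ and the
zeros of $g_t$ on $V_\epsilon$ are simple.
\end{lemma}

\begin{proof}
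Apply Theorem~\ref{tools}(i) to the finite map $\Phi(z,t):=(g_t(z),f(z),t)$ and the function $H$
given by $\eta_t\wedge df_1\wedge\dots\wedge df_{n-2}=H\,dz_1\wedge\dots\wedge dz_n$. At regular
points of $\Phi$ we have $H/J_\Phi=\eta_t/(dg_{t,1}\wedge dg_{t,2})$. The sum in the statement is
therefore $\tau(0,\epsilon,t)$, which tends to $\tau(0)$.

The points $w\in\CC^2$ for which $(w,0,0)$ is a critical value of $\Phi$ form an analytic subset,
which is proper by Sard's theorem for $g|_{V\setminus\{0\}}$. Its intersection with the torus
$\Gamma:=\{|w_1|=\delta_1,|w_2|=\delta_2\}$ has real dimension at most one, and so has the preimage
of this intersection in $\Sigma$. Outside these null sets, $g\colon\Sigma\to\Gamma$ is an orientation
preserving covering. Summation over its sheets and Cauchy's formula give
\[
\int_\Sigma\frac{\eta}{g_1g_2}=\int_\Gamma\tau(w,0,0)\,\frac{dw_1\wedge dw_2}{w_1w_2}
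=(2\pi i)^2\,\tau(0).\qedhere
\]
\end{proof}

\section{The residue of a holomorphic 1-form}

Consider the vector field
\[
X:=(-m_1,m_2,\dots,(-1)^nm_n),
\]
whose Jacobian matrix $DX$ is $M$. Up to sign, $df_j(X)$ is the determinant of (\ref{matrix}) with
row $j$ adjoined a second time. Hence $df(X)=0$ identically on $(\CC^n,0)$. In good coordinates we put
\[
R(h):=\RV{h}{X_1\,X_2}=-\RV{h}{m_1\,m_2}.
\]
The equality holds because replacing $m_1$ by $-m_1$ does not change the oriented cycle $\Sigma$.
We have to show that $R(J)=0$ and $R(\sigma)=\dim_\CC\calA$.

\subsection{The case of a simple zero}

\begin{lemma}\label{point}
Let $Y$ be a holomorphic vector field with $df(Y)=0$ near a regular point $p$ of $f$. Let
$\ell\colon\CC^n\to\CC^2$ be linear, and suppose that $p$ is a simple zero of $g:=\ell(Y)$ on the
fibre through $p$. Then
\[
\frac{d\ell_1\wedge d\ell_2}{dg_1\wedge dg_2}(p)=
\begin{cases}
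0&\text{if }Y(p)\ne0,\\
1/\sigma_2(DY(p))&\text{if }Y(p)=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $Y(p)\ne0$, then $\ell$ kills the nonzero vector $Y(p)\in T_p$, so $d\ell_1\wedge d\ell_2$
vanishes on $T_p$.

If $Y(p)=0$, differentiating $df(Y)=0$ at $p$ shows that $L:=DY(p)$ maps $\CC^n$ into $T_p$. The
eigenvalues of $L$ are thus those of $L|_{T_p}$ together with $n-2$ zeros, and
\begin{equation}\label{det}
\sigma_2(L)=\det(L|_{T_p}).
\end{equation}
Since $dg(p)=\ell\circ L$, we obtain
$0\ne dg_1\wedge dg_2=\sigma_2(L)\,d\ell_1\wedge d\ell_2$ on $T_p$.
\end{proof}

\subsection{The index formula}

For $a\in\CC^n$ let $X^a$ be the vector field obtained from $\omega-\sum a_i\,dz_i$ in place of
$\omega$, and let $\sigma^a:=\sigma_2(DX^a)$. Again $df(X^a)=0$. Let $Z_{\epsilon,a}$ be the set of
zeros of $X^a$ on $V_\epsilon$. Call $(\epsilon,a)$ \emph{admissible} if $\epsilon$ is a regular
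value of $f$ and $DX^a(p)$ restricts to an automorphism of $T_p$ for every $p\in Z_{\epsilon,a}$.

The next lemma is the count of Ebeling and Gusein-Zade \cite{eg1,eg2}, which is quoted in \cite{k}.
We include the standard argument.

\begin{lemma}\label{count}
There are admissible pairs arbitrarily close to $0$. Every sufficiently small admissible pair
satisfies $\#Z_{\epsilon,a}=\dim_\CC\calA$.
\end{lemma}

\begin{proof}
Take a small regular value $\epsilon$ and a point $p\in V_\epsilon$. The map
$a\mapsto X^a(p)\in T_p$ is affine. The kernel of its linear part is the $(n-2)$-dimensional span
of the $df_j(p)$, so the map is onto. By Theorem~\ref{tools}(ii), $(\epsilon,a)$ is admissible for
almost all $a$.

If $X(0)\neq0$, both sides of the asserted equality vanish. Otherwise let $Z\subset(\CC^{2n},0)$ be
defined by $X^a(z)=0$. The special fibre of $(f,a)\colon Z\to(\CC^{2n-2},0)$ has the
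finite-dimensional local ring $\calA$. So this map is finite and $\dim Z\le2n-2$. By
Theorem~\ref{tools}(iii), $Z$ is Cohen--Macaulay of dimension $2n-2$ and all nearby fibres have
length $\dim_\CC\calA$. The fibre over an admissible pair is the reduced set $Z_{\epsilon,a}$.
\end{proof}

\begin{proposition}\label{sum}
In good coordinates, every holomorphic deformation $h^a$ of $h\in\OCn$ satisfies
\[
R(h)=\lim\sum_{p\in Z_{\epsilon,a}}\frac{h^a(p)}{\sigma^a(p)}
\]
along every sequence of admissible pairs $(\epsilon,a)\to0$.
\end{proposition}

\begin{proof}
Fix a small admissible pair. For almost all linear maps $\ell\colon\CC^n\to\CC^2$ the zeros of
$\ell(X^a)$ on $V_\epsilon$ are simple. Outside $Z_{\epsilon,a}$ this follows from
Theorem~\ref{tools}(ii), because $\ell\mapsto\ell(X^a(p))$ maps onto $\CC^2$ when $X^a(p)\ne0$. At
the finitely many points $p\in Z_{\epsilon,a}$ it suffices that $\ell$ be injective on $T_p$.

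Choose such an $\ell$ for each member of the sequence, so that $\ell$ tends to
$\ell^0:=(z_1,z_2)$. Apply Lemma~\ref{limit} with
\[
t=(a,\ell-\ell^0),\qquad g_t=\ell(X^a),\qquad \eta_t=h^a\,d\ell_1\wedge d\ell_2.
\]
By Lemma~\ref{point}, a point $p\in Z_{\epsilon,a}$ contributes $h^a(p)/\sigma^a(p)$, and every
other zero of $g_t$ contributes $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $v\in\OCn$. Then $R(vf_j)=0$ because $f_j$ vanishes on $\Sigma$. For $h^a=vX_i^a$ every term in
Proposition~\ref{sum} is $0$, so $R(vm_i)=0$. Thus $R(J)=0$. For $h^a=\sigma^a$ every term is $1$,
and by Lemma~\ref{count} there are $\dim_\CC\calA$ terms. Thus $R(\sigma)=\dim_\CC\calA$.
\end{proof}

\subsection{Further properties of the residue form}

Proposition~\ref{sum} also yields the two residue identities on which \cite[Section~3.3]{k} rests.

\begin{corollary}
(i) $R(h\sigma)=h(0)\dim_\CC\calA$ for all $h\in\OCn$.

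(ii) Let $y$ be a second system of good coordinates, $R^y$ its residue form and
$u:=\det(\partial y/\partial z)$. Then $R^y(h)=R(u^2h)$. In particular, the pairing
$(h_1,h_2)\mapsto R(h_1h_2)$ on $\calA$ has the same rank in all good coordinates.
\end{corollary}

\begin{proof}
(i) Use the deformation $h\sigma^a$. The points of $Z_{\epsilon,a}$ tend to $0$.

(ii) The field $X$ is characterized by
\begin{equation}\label{contract}
\iota_X(dz_1\wedge\dots\wedge dz_n)=-df_1\wedge\dots\wedge df_{n-2}\wedge\omega,
\end{equation}
so the coordinates $y$ produce the field $X/u$. Its deformation $X^a/u$ annihilates $f$ and has the
same nondegenerate zeros on $V_\epsilon$ as $X^a$. The proof of Proposition~\ref{sum} therefore
applies to it in the coordinates $y$. By (\ref{det}), the denominator at $p$ is the determinant of
its linear part on $T_p$, which is $\sigma^a(p)/u(p)^2$.
\end{proof}

\section{Remarks}

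\subsection{The sign}\label{sign}

Take $f=(z_3,\dots,z_n)$ and $\omega=z_1dz_1+z_2dz_2$. Then $m_1=(-1)^nz_2$, $m_2=(-1)^nz_1$, and
the other minors vanish. Hence $\dim_\CC\calA=1$ and $\sigma=1$. The cycle $\Sigma$ is oriented by
$d\arg z_2\wedge d\arg z_1$, so the residue of $\sigma$ with respect to $m_1,m_2$ is $-1$.

The introduction of \cite{k} describes $\sigma$ as the coefficient of $t^{n-2}$ in the
characteristic polynomial of $M$. For $\det(M-tI)$ this coefficient is $(-1)^n\sigma_2(M)$. With that
reading, the formula printed there is correct for odd $n$ and needs the minus sign for even $n$.

\subsection{Existence of good coordinates}

Assume $\calA\ne0$, so that $X$ vanishes on $V$ exactly at the origin. For a generic linear form
$\ell_1$ the set $V\cap\{\ell_1(X)=0\}$ is a curve. For generic $\ell_2$ the function $\ell_2(X)$
vanishes identically on no branch of this curve. By (\ref{contract}), any linear coordinates
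beginning with $\ell_1,\ell_2$ are good.

\subsection{Relation to earlier work}\label{compare}

The proof in \cite{k} first converts the relative residue into a residue on $\CC^n$ by means of
block determinant identities. It then uses quadratic relations among minors, with case distinctions,
to compare $\sigma$ modulo $J$ with the Jacobians of the maps $(f,m_j,m_k)$. On the Milnor fibre it
changes denominators by the transformation law for residues, and it removes the extra zeros of
$(m_1,m_2)$ by an ideal membership argument. Here Lemma~\ref{limit} replaces the first step. Once
$\ell$ is allowed to move, Lemma~\ref{point} replaces all the others.

The formula of \cite{lss} expresses the GSV index of a tangent vector field, in any dimension, as a
relative residue. It is proved by Chern--Weil theory. For the field $X$ it says that this index is
$R(\sigma)$, and Lemma~\ref{count} then gives the numerical part of Theorem~\ref{main}. The same
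residue for vector fields is studied by Klehn \cite{k2}, who builds on \cite{lss}, and by Hennings
\cite[Section~2.1]{h}. On smooth fibres both change denominators by Cramer's rule and the
transformation law. The proof above needs neither Chern--Weil theory nor that law.

The linear form of \cite{eg3} is defined as the limit of $\sum h(p)/\widetilde J(p)$ over the zeros
of a perturbed 1-form on a smoothing. The existence of the limit is proved there, in all
dimensions, with a versal deformation and a computation at an $A_1$ point. For surfaces, choose
local coordinates $x_1,x_2$ on $V_\epsilon$ in which the area form
$dz_1\wedge\dots\wedge dz_n/df_1\wedge\dots\wedge df_{n-2}$ is $dx_1\wedge dx_2$. If the perturbed
form is $A\,dx_1+B\,dx_2$, then $\widetilde J=\partial(A,B)/\partial(x_1,x_2)$. By (\ref{contract})
we have $X^a=\pm(B\,\partial/\partial x_1-A\,\partial/\partial x_2)$, which is the classical duality
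between 1-forms and vector fields on a surface with an area form. So (\ref{det}) gives
$\sigma^a(p)=\widetilde J(p)$, and Proposition~\ref{sum} identifies the linear form of \cite{eg3}
with $R$.

\end{document}
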